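\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\gP}{\mathfrak P}
\newcommand{\gG}{\mathfrak G}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gX}{\mathfrak X}
\newcommand{\tH}{\tilde H}
\newcommand{\btri}{\blacktriangle}
\newcommand{\wtri}{{\vartriangle}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Unipotent and nilpotent pieces by specialisation}
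\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lusztig's properties $\gP_1$--$\gP_5$ describe a partition into pieces of
the unipotent variety of a connected reductive group, and of the nilpotent
cones of its Lie algebra and the dual space. They hold in every
characteristic by a theorem of Clarke and Premet, whose proof was recently
completed by Premet and Thomas. We give a short proof which uses no
geometric invariant theory and treats the three cases at once. It rests on
one inequality between cocharacters, specialised from characteristic zero,
and it yields a closed formula for the number of rational points of a piece.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{intro}

\begin{notation}
Throughout, $G$ is a connected reductive group, $\g$ is its Lie algebra, and
the ground field $\kk$ is algebraically closed of characteristic $p\ge0$. We
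fix a maximal torus $T$ and a Borel subgroup $B=TU$, with roots $\Sigma$,
positive roots $\Sigma^+$ and Weyl group $W$. A representative of $w\in W$
is written $\dot w$. The complex group with the same root datum is $G'$, and
a prime on any other symbol denotes its analogue for $G'$. On the span $E$
of the coroots in $Y(T)\otimes\R$, where $Y(T)$ is the cocharacter lattice,
we use the $W$-invariant inner product
\[
(\lambda,\mu)=\sum_{\alpha\in\Sigma}
\langle\alpha,\lambda\rangle\langle\alpha,\mu\rangle
\]
and its norm $\|\cdot\|$.

The letter $\cG$ stands for any one of $G$, $\g$, $\g^*$. In each case $\cG$
is a group, which we write multiplicatively, and $G$ acts on it by
automorphisms $x\mapsto g\cdot x$. Let $\cN\subset\cG$ be the set of
unipotent or nilpotent elements, that is, the union of the $G$-conjugates of
$U$, of $\Lie U$, or of the annihilator of $\Lie B$. For $S\subset\Sigma$
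let $\cG_S$ be the subgroup of $\cG$ generated by the root subgroups, or the
$T$-weight spaces, indexed by $S$. For $\mu\in E$ and $i\ge1$ put
\[
\Sigma(\mu,i)=\{\alpha\in\Sigma\mid\langle\alpha,\mu\rangle\ge i\},\quad
\cG_{\mu,i}=\cG_{\Sigma(\mu,i)},\quad
\cG_\mu=\cG_{\mu,2},\quad
\tH_\mu=G\cdot\cG_\mu .
\]
The parabolic subgroup $P(\mu)$, generated by $T$ and the root subgroups
$U_\alpha$ with $\langle\alpha,\mu\rangle\ge0$, preserves each
$\cG_{\mu,i}$. As $G/P(\mu)$ is complete, $\tH_\mu$ is a closed irreducible
subset of $\cN$. Results are referred to by the number of the subsection in
which they appear.
\end{notation}

\subsection{}\label{pieces}
We first recall the definition of the pieces from \cite[1.1]{Lus1} and
\cite{CP}. Let $D\subset E$ consist of those cocharacters of $T'$ which have
the form $t\mapsto\phi(\operatorname{diag}(t,t^{-1}))$ for a homomorphism
$\phi\colon\SL_2(\C)\to G'$. By the work of Dynkin and Kostant, $D$ is a
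finite $W$-stable set, and its subset $D^+$ of dominant elements labels the
unipotent classes of $G'$.

Each $\lambda\in D$ gives a filtration
$\wtri_\lambda=(P(\lambda)\supset G_{\lambda,1}\supset
G_{\lambda,2}\supset\cdots)$, whose stabiliser in $G$ is $P(\lambda)$. Let
$D_G$ be the set of all conjugates of these filtrations. Every $G$-orbit
$\btri\subset D_G$ contains $\wtri_\lambda$ for exactly one
$\lambda\in D^+$. For $\lambda\in D$ set
\[
H_\lambda=\tH_\lambda\setminus
\bigcup_{\nu\in D,\ \tH_\nu\subsetneq\tH_\lambda}\tH_\nu,
\qquad X_\lambda=\cG_\lambda\cap H_\lambda .
\]
If $\wtri=g\cdot\wtri_\lambda$ and $\btri$ is its orbit, we write
\[
G_0^\wtri=gP(\lambda)g^{-1},\quad
\cG_i^\wtri=g\cdot\cG_{\lambda,i}\ \ (i\ge1),\quad
X^\wtri=g\cdot X_\lambda,\quad H^\btri=H_\lambda .
\]
None of this depends on the choice of $T$ and $B$. The sets $H^\btri$ are
the \emph{pieces} of $\cG$. By construction $H_\lambda$ is open and dense in
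$\tH_\lambda$, and $H^\btri=\bigcup_{\wtri\in\btri}X^\wtri$. In particular
all these sets are non-empty and locally closed.

\subsection{}\label{results}
The properties conjectured by Lusztig, in the form considered in \cite{CP},
are as follows.
\begin{enumerate}
\item[$\gP_1$.] $\cN$ is the disjoint union of the $X^\wtri$ with
$\wtri\in D_G$.
\item[$\gP_2$.] Each $H^\btri$ is the disjoint union of the $X^\wtri$ with
$\wtri\in\btri$.
\item[$\gP_3$.] $\cN$ is the disjoint union of the $H^\btri$ with
$\btri\in D_G/G$.
\item[$\gP_4$.] $\cG_3^\wtri X^\wtri=X^\wtri\cG_3^\wtri=X^\wtri$ for all
$\wtri\in D_G$.
\item[$\gP_5$.] Let $\kk=\overline{\F}_p$, let $F$ be the Frobenius map of a
split $\F_q$-structure on $G$, and let $\wtri\in\btri$ be $F$-stable. Then
$|(H^\btri)^F|$ and $|(X^\wtri)^F|$ are given by polynomials in $q$ whose
coefficients are integers independent of $p$.
\end{enumerate}
(Lusztig asks for $\gP_5$ only when $q-1$ is sufficiently divisible.)
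Classical groups were treated by Lusztig \cite{Lus1,Lus2} and Xue
\cite{Xue}. Our purpose is to give a simple proof of the general result,
which is the main theorem of Clarke and Premet \cite{CP}.

\begin{theorem}
Properties $\gP_1$--$\gP_5$ hold for each of $\cG=G,\,\g,\,\g^*$ in every
characteristic, and $G_0^\wtri$ contains the stabiliser in $G$ of every
element of $X^\wtri$.
\end{theorem}

As in \cite{CP}, we also obtain $\gP_5$ for non-split $\F_q$-structures, and
the polynomials are the same for $G$, $\g$ and $\g^*$.

\begin{rmk}
Lusztig conjectured in addition that the pieces are smooth. That assertion
is not part of the theorem of \cite{CP}, and we do not address it.
\end{rmk}

\subsection{}\label{method}
Clarke and Premet compare the pieces with the strata of Hesselink
\cite{Hes2}. They use the Kempf--Rousseau theory, the Kirwan--Ness criterion
and a non-linear version of it, and Seshadri's theorem \cite{Ses} on
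invariants over $\Z$. They prove $\gP_5$ by an induction over all reductive
groups and all admissible modules. Premet and Thomas \cite{PT} point out
that the identification of pieces with strata in \cite{CP}, and with it the
proof of $\gP_3$, was incomplete. Building on the results of \cite{CP}, they
close the gap by showing that the closure relations between strata do not
depend on $\kk$. For $\cG=G$ a case-by-case argument had been given by
Lemaire \cite{Lem}.

We work directly from the definition of the pieces and use none of these
results. The central statement is Proposition~\ref{key}:
\[
X_\lambda\cap\cG_\mu\ne\emptyset\ \Longrightarrow\
(\lambda,\mu)\ge(\lambda,\lambda)\qquad(\lambda\in D,\ \mu\in E).
\]
Over $\C$ this is read off from a determinant (Section~\ref{zero}). It
passes to $\kk$ by the projectivity of the flag scheme and Krull's principal
ideal theorem (Section~\ref{scheme}). Properties $\gP_1$--$\gP_4$ then take
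a few lines each (Section~\ref{arbitrary}), and $\gP_5$ follows from Euler's
relation for convex polytopes (Section~\ref{count}).

\subsection{}\label{credit}
Several of the ideas have appeared before. The complex case of the
inequality is a form of Kraft's observation, recorded in \cite{Hes1}, that
Dynkin cocharacters are optimal. The determinants in its proof are familiar
semi-invariants; cf.\ \cite[2.4]{Pre}. The convexity arguments of
Section~\ref{arbitrary} are modelled on those of instability theory
\cite{Kem,Hes2}. The closest precedent for Section~\ref{scheme} is
\cite[3.1]{PT}, where the Bruhat decomposition is used to pass to sums of
weight spaces, and inclusions between closures of strata are reduced modulo
$p$. Proposition~\ref{special}(ii) can be deduced from
\cite[Theorems~1 and~2]{PT}, and for $\cG=G$ it is related to
\cite[III.5.2]{Spa}; we prove it directly. Finally, Section~\ref{count} is
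an elementary version of the method of taking Euler characteristics of
convex subsets of a building, for which see \cite{CLT}, \cite{Orl} and
especially \cite{BKV}.

\section{Root subgroups and the Dynkin--Kostant theory}\label{zero}

\subsection{}\label{roots}
Call $S\subset\Sigma$ \emph{special} if it lies in some positive system and
contains every root which is a sum of elements of $S$. The sets
$\Sigma^+$ and $\Sigma(\mu,i)$ are special, and so are intersections of
special sets. For special $S$ the product map, taken in any order,
identifies the variety $\cG_S$ with the product of the root subgroups or
weight spaces indexed by $S$. For special $S_1,S_2$ and $\mu\in E$ we have
\begin{equation}\label{cap}
\cG_{S_1}\cap\cG_{S_2}=\cG_{S_1\cap S_2},\qquad
U\cap P(\mu)=G_{\{\alpha\in\Sigma^+\mid\langle\alpha,\mu\rangle\ge0\}} .
\end{equation}
For $\g$ and $\g^*$ this is obvious. For $G$ it holds because a closed
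$T$-stable subgroup of $U$ is the product of the root subgroups which it
contains \cite[28.1]{Hum}.

For any $\lambda,\mu\in E$ the Bruhat decomposition gives
$G=\bigcup_{w\in W}P(\lambda)\dot wP(\mu)$. Hence, for any fixed
$\lambda\in D$,
\begin{equation}\label{bruhat}
D_G=\{h\cdot\wtri_\mu\mid h\in P(\lambda),\ \mu\in D\}.
\end{equation}

\subsection{}\label{DK}
We now work over $\C$. The logarithm for $G'$, and a non-degenerate
invariant form for $(\g')^*$, identify $\cN'$ equivariantly with the
nilpotent cone of $\g'$ and carry $\cG'_S$ onto $\g'_S$ for every special
$S$. So in this subsection we may take $\cG'=\g'$.

For $\lambda\in D$ let $\g'=\bigoplus_i\g'(\lambda,i)$ be the grading by the
weights of $\lambda$. Choose $\phi$ as in Subsection~\ref{pieces}, put
$e_\lambda=d\phi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)
\in\g'(\lambda,2)$, and let $\cO_\lambda=G'\cdot e_\lambda$. We need two
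classical facts; see \cite{Kos}, \cite[Chapter~5]{Car} and
\cite[1.1]{Lus1}.
\begin{enumerate}[(a)]
\item $\cN'$ is the union of the finitely many orbits $\cO_\lambda$,
$\lambda\in D$.
\item $\cO_\lambda\cap\cG'_\lambda=P'(\lambda)\cdot e_\lambda$, and this set
is dense in $\cG'_\lambda$. Consequently
$\tH'_\lambda=\overline{\cO_\lambda}$.
\end{enumerate}

\begin{lemma}
Let $\lambda\in D$ and $\mu\in E$. If $\cO_\lambda$ meets
$\cG'_\lambda\cap\cG'_\mu$, then $(\lambda,\mu)\ge(\lambda,\lambda)$.
\end{lemma}

\begin{proof}
Take an element of the intersection and let $y$ be its component in
$\g'(\lambda,2)$. Then $y\in\g'_\mu$, and by (b) $y$ is conjugate to
$e_\lambda$ under the centraliser of $\lambda$. By the representation theory
of $\mathfrak{sl}_2$, the map
$(\ad y)^i\colon\g'(\lambda,-i)\to\g'(\lambda,i)$ is bijective for every
$i\ge1$.

Let $\Sigma_i=\{\alpha\in\Sigma\mid\langle\alpha,\lambda\rangle=i\}$ and
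expand the determinant of this map in bases of root vectors $v_\alpha$. A
non-zero term gives a permutation $\pi$ of $\Sigma_i$ such that
$v_{\pi\alpha}$ occurs in $(\ad y)^iv_{-\alpha}$ for each
$\alpha\in\Sigma_i$. Thus $\alpha+\pi\alpha$ is a sum of $i$ roots from
$\Sigma(\mu,2)$, and $\langle\alpha+\pi\alpha,\mu\rangle\ge2i$. Summing over
$\alpha$ gives
$\sum_{\alpha\in\Sigma_i}\langle\alpha,\mu\rangle\ge i|\Sigma_i|$. Therefore
\[
(\lambda,\mu)=2\sum_{i\ge1}i\sum_{\alpha\in\Sigma_i}\langle\alpha,\mu\rangle
\ \ge\ 2\sum_{i\ge1}i^2|\Sigma_i|=(\lambda,\lambda).\qedhere
\]
\end{proof}

\section{Reductive group schemes and specialisation}\label{scheme}

\subsection{}\label{equations}
Let $\gG$ be the split reductive $\Z$-group scheme which gives rise to $G$
and $G'$, and let $\gB$ be the Borel subgroup scheme corresponding to
$\Sigma^+$. Both are smooth over $\Z$, the quotient $\gG/\gB$ is projective
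over $\Z$, and $\gG\to\gG/\gB$ is locally trivial; see \cite[II.1]{Jan} and
\cite[XXII, 5.8]{SGA}. Let $\gX=\Spec A$ be $\gG$, or the affine space on
the lattice $\Lie\gG$, or that on the dual lattice, so that $\gX(\kk)=\cG$
and $\gX(\C)=\cG'$. For special $S$ the root subgroups or weight spaces
indexed by $S$ span a closed subscheme $\gX_S\cong\mathbb A_\Z^{|S|}$ with
$\gX_S(\kk)=\cG_S$ and $\gX_S(\C)=\cG'_S$; see \cite[II.1.7]{Jan}.

For $\mu\in E$ let $I_\mu$ be the ideal of all $f\in A$ which vanish on
$\tH'_\mu$. As $\tH'_\mu$ is an irreducible complex variety, $I_\mu$ is
prime and $I_\mu\cap\Z=0$.

\begin{lemma}
For every $\kk$, the zero set of $I_\mu$ in $\cG$ is $\tH_\mu$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is dominant. Put $S=\Sigma(\mu,2)$ and let
$a\colon\gG\times\gX_S\to\gX$ be the action map. A regular function on a
smooth affine $\Z$-scheme is zero if it vanishes at all complex points.
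Hence $\ker a^*=I_\mu$, so that the closure of the image of $a$ is
$\Spec A/I_\mu$. For the same reason $\gB$ preserves $\gX_S$, since $B'$
preserves $\cG'_S$.

The condition $g^{-1}\cdot x\in\gX_S$ therefore defines a closed subscheme
of $(\gG/\gB)\times\gX$. Its projection to $\gX$ is the image of $a$, and is
closed because $\gG/\gB$ is projective. So the image of $a$ is all of
$\Spec A/I_\mu$. Thus $x\in\gX(\kk)$ is a zero of $I_\mu$ if and only if the
fibre of $a$ over $x$ is non-empty. This fibre is of finite type over $\kk$,
so it is non-empty if and only if it has a $\kk$-point, that is, if and only
if $x\in G\cdot\cG_\mu$.
\end{proof}

\subsection{}\label{special}
It follows that inclusions, and also strict inclusions, pass from $\C$ to
$\kk$.

\begin{proposition}
Let $\lambda,\nu\in D$ and let $S\subset\Sigma$ be special.
\begin{enumerate}[\upshape(i)]
\item If $\cG'_S\subset\tH'_\nu$, then $\cG_S\subset\tH_\nu$.
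\item If $\tH'_\nu\subsetneq\tH'_\lambda$, then
$\tH_\nu\subsetneq\tH_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The restriction of any $f\in I_\nu$ to $\gX_S$ is an integral polynomial
vanishing on $\C^{|S|}$, hence is zero. Now apply Lemma~\ref{equations}.

(ii) Lemma~\ref{equations} over $\C$ gives $I_\lambda\subsetneq I_\nu$, and
then the same lemma over $\kk$ gives $\tH_\nu\subset\tH_\lambda$. Suppose
that equality holds. The ideal $I_\lambda+pA$ is proper, since
$\tH_\lambda\ne\emptyset$; let $\mathfrak q$ be a prime minimal over it. By
the Nullstellensatz every $f\in I_\nu$ is nilpotent in
$(A/I_\lambda)\otimes\kk$, hence in $(A/I_\lambda)\otimes\kk_0$, where
$\kk_0$ is the prime field of $\kk$. The latter ring maps to the fraction
field of $A/\mathfrak q$, so
\[
I_\lambda\subsetneq I_\nu\subset\mathfrak q .
\]
If $p=0$ this is absurd, as $\mathfrak q=I_\lambda$. If $p>0$ the second
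inclusion is also strict, because $p\notin I_\nu$. Then a prime of the
Noetherian domain $A/I_\lambda$ which is minimal over $(p)$ has height at
least $2$, contrary to Krull's principal ideal theorem.
\end{proof}

\section{The pieces in arbitrary characteristic}\label{arbitrary}

\subsection{}\label{key}
We can now extend Lemma~\ref{DK} to the field $\kk$.

\begin{proposition}
Let $\lambda\in D$ and $\mu\in E$. If $X_\lambda$ meets $\cG_\mu$, then
$(\lambda,\mu)\ge(\lambda,\lambda)$.
\end{proposition}

\begin{proof}
Let $x\in X_\lambda\cap\cG_\mu$. By \eqref{cap} we have $x\in\cG_S$, where
$S=\Sigma(\lambda,2)\cap\Sigma(\mu,2)$. The variety $\cG'_S$ is irreducible,
so by \ref{DK}(a) some orbit $\cO_\nu$ meets it in a dense subset. By
\ref{DK}(b),
\[
\cG'_S\subset\overline{\cO_\nu}=\tH'_\nu\subset\tH'_\lambda .
\]
If the last inclusion were strict, Proposition~\ref{special} would give
$x\in\tH_\nu\subsetneq\tH_\lambda$, which the definition of $H_\lambda$
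forbids. So the orbits $\cO_\nu$ and $\cO_\lambda$ have the same closure and
are therefore equal. Thus $\cO_\lambda$ meets
$\cG'_S=\cG'_\lambda\cap\cG'_\mu$, and Lemma~\ref{DK} applies.
\end{proof}

\begin{corollary}
Let $\lambda\in D$ and $\mu\in E$. If $H_\lambda$ meets $\tH_\mu$, then
either $\|\lambda\|<\|\mu\|$ or $\mu\in W\lambda$.
\end{corollary}

\begin{proof}
The set $X_\lambda$ meets $g\cdot\cG_\mu$ for some $g\in G$. If
$g\in P(\lambda)\dot wP(\mu)$, then $X_\lambda$ meets $\cG_{w\mu}$. Hence
$(\lambda,w\mu-\lambda)\ge0$, and so
$\|\mu\|^2\ge\|\lambda\|^2+\|w\mu-\lambda\|^2$.
\end{proof}

\subsection{}\label{main}
The following is Theorem~\ref{results} apart from $\gP_5$.

\begin{theorem}
Properties $\gP_1$--$\gP_4$ hold for $\cG$, and the stabiliser of any
$x\in X^\wtri$ lies in $G_0^\wtri$.
\end{theorem}

\begin{proof}
The sum $\delta$ of the positive coroots lies in $D$, as it comes from the
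principal $\SL_2$, and $\tH_\delta=\cN$. So for $x\in\cN$ there is a minimal
member among the sets $\tH_\lambda$, $\lambda\in D$, which contain $x$. Then
$x\in H_\lambda$. Hence the $H^\btri$, and therefore the $X^\wtri$, cover
$\cN$.

Suppose that $X^{\wtri_1}$ and $X^{\wtri_2}$ meet. By \eqref{bruhat} we may
assume, after a simultaneous conjugation, that the two filtrations are
$\wtri_\lambda$ and $\wtri_\mu$ with $\lambda,\mu\in D$.
Proposition~\ref{key} gives both $(\lambda,\mu)\ge(\lambda,\lambda)$ and
$(\lambda,\mu)\ge(\mu,\mu)$. So $\|\lambda-\mu\|^2\le0$ and $\lambda=\mu$.
This proves $\gP_1$. Since $H^\btri=\bigcup_{\wtri\in\btri}X^\wtri$, it
proves $\gP_2$ and $\gP_3$ as well. If $g$ fixes $x\in X^\wtri$, then
$x\in X^{g\cdot\wtri}$, so $g\cdot\wtri=\wtri$ and $g\in G_0^\wtri$, as
observed in \cite[1.1]{Lus1}.

For $\gP_4$ we may take $\wtri=\wtri_\lambda$. Since $\cG_{\lambda,3}$ is a
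subgroup of $\cG_\lambda$, it is enough to show that for each
$x\in\cG_\lambda\setminus X_\lambda$ the group generated by $x$ and
$\cG_{\lambda,3}$ does not meet $X_\lambda$. The group $P(\lambda)$
preserves $\cG_\lambda$, $\cG_{\lambda,3}$ and $X_\lambda$. So by $\gP_1$
and \eqref{bruhat} we may assume that $x\in X_\mu$ for some $\mu\in D$,
necessarily different from $\lambda$. Proposition~\ref{key} gives
$(\mu,\lambda-\mu)\ge0$, whence
\[
(\lambda,\lambda-\mu)\ge\|\lambda-\mu\|^2>0 .
\]
Put $\nu=(1-\varepsilon)\lambda+\varepsilon\mu$, with $0<\varepsilon<1$ so
small that $\Sigma(\lambda,3)\subset\Sigma(\nu,2)$. We also have
$\Sigma(\lambda,2)\cap\Sigma(\mu,2)\subset\Sigma(\nu,2)$, so by \eqref{cap}
the group $\cG_\nu$ contains both $x$ and $\cG_{\lambda,3}$. But
$(\lambda,\nu)<(\lambda,\lambda)$, so $\cG_\nu$ does not meet $X_\lambda$,
by Proposition~\ref{key} again.
\end{proof}

\section{Rational points and Euler's relation}\label{count}

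\subsection{}\label{frob}
From now on $\kk=\overline{\F}_p$, and $F$ is the Frobenius map of an
arbitrary $\F_q$-structure on $G$, or of the induced structure on $\cG$. We
use the standard facts on such maps from \cite[Chapter~3]{DM} and
\cite[Chapters~1 and~2]{Car}. Choose $T$ and $B$ to be $F$-stable. Then
$F(U_\alpha)=U_{\tau\alpha}$ for a symmetry $\tau$ of the Dynkin diagram,
which is trivial in the split case. It acts on $E$ and $W$, with fixed
points $E^\tau$ and $W^\tau$. It preserves $D^+$, being induced by an
automorphism of $[\g',\g']$. As $F$ is bijective and
$F(g\cdot\cG_\mu)=F(g)\cdot\cG_{\tau\mu}$, we have
$F(X^\wtri)=X^{F(\wtri)}$. So by $\gP_1$ every point of $\cN^F$ lies in a
set $X^\wtri$ with $F(\wtri)=\wtri$.

If $\wtri=g\cdot\wtri_\lambda$ is $F$-stable and $\lambda\in D^+$, then
$\tau\lambda=\lambda$ and $g^{-1}F(g)\in P(\lambda)$. By Lang's theorem we
may then take $g\in G^F$. Thus, for $\lambda\in D^+$, the set $H_\lambda^F$
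is empty unless $\tau\lambda=\lambda$, in which case
\begin{equation}\label{lang}
H_\lambda^F=\bigsqcup_{g\in G^F/P(\lambda)^F}g\cdot X_\lambda^F .
\end{equation}

For $\mu\in E^\tau$ put
\[
R_\mu=U^F\cap P(\mu),\qquad
\ell(\mu)=|\{\alpha\in\Sigma^+\mid\langle\alpha,\mu\rangle<0\}|,\qquad
d(\mu)=|\Sigma(\mu,2)| .
\]
A connected unipotent $\F_q$-group of dimension $n$ has $q^n$ rational
points. Hence $|U^F/R_\mu|=q^{\ell(\mu)}$ and $|\cG_\mu^F|=q^{d(\mu)}$. The
Bruhat decomposition of $G^F$ gives a bijection
\begin{equation}\label{cells}
\bigsqcup_{w\mu\in W^\tau\mu}U^F/R_{w\mu}\ \longrightarrow\ G^F/P(\mu)^F,
\qquad uR_{w\mu}\mapsto u\dot wP(\mu)^F,
\end{equation}
where $\dot w$ is chosen in $G^F$. In particular
$|G^F/P(\mu)^F|=f_\mu(q)$, where
$f_\mu(t)=\sum_{\nu\in W^\tau\mu}t^{\ell(\nu)}$. This polynomial is monic,
with leading term coming from the open Bruhat cell.

\subsection{}\label{formula}
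List the elements $\lambda_1,\dots,\lambda_r$ of $D^+$ so that
$\|\lambda_1\|\le\dots\le\|\lambda_r\|$, and put
$\cN_j=H_{\lambda_1}\sqcup\dots\sqcup H_{\lambda_j}$. Fix $j\ge1$ and let
$K$ be the convex hull of $W\lambda_1\cup\dots\cup W\lambda_j$. Then
\begin{equation}\label{inside}
\tH_\mu\subset\cN_j\qquad\text{for all }\mu\in K.
\end{equation}
Indeed, suppose that $\tH_\mu$ meets $H_{\lambda_i}$ with $i>j$. Since
$\|\mu\|\le\|\lambda_j\|\le\|\lambda_i\|$, Corollary~\ref{key} forces
$\mu\in W\lambda_i$. Then $\mu$ has maximal norm in $K$, so it is a vertex
of $K$. Hence it lies in $W\lambda_1\cup\dots\cup W\lambda_j$, which is
impossible.

Choose a finite $W$-stable set of affine hyperplanes in $E$ which includes
the hyperplanes $\langle\alpha,\cdot\rangle=0$ and
$\langle\alpha,\cdot\rangle=2$ for all $\alpha\in\Sigma$, and is such that
$K$ is an intersection of closed half-spaces bounded by some of its members.
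Divide $K\cap E^\tau$ into \emph{cells}, two points being in the same cell
if for each hyperplane they both lie on it or both lie strictly on the same
side of it. The cells are relatively open convex polytopes. They are
permuted by $W^\tau$, and they do not depend on $p$, $q$ or $\cG$. If $C$ is
a non-empty closed convex union of cells, then $C$ is a contractible finite
cell complex, and we have Euler's relation
\begin{equation}\label{euler}
\sum_{\sigma\subset C}(-1)^{\dim\sigma}=1 .
\end{equation}
The groups $P(\mu)$ and $\cG_\mu$ are constant as $\mu$ runs over a cell
$\sigma$, so we may write $\ell(\sigma)$, $d(\sigma)$, and so on.

\begin{proposition}
We have
$\displaystyle|\cN_j^F|=\sum_\sigma(-1)^{\dim\sigma}q^{\ell(\sigma)+d(\sigma)}$,
the sum being over all cells.
\end{proposition}

\begin{proof}
For $x\in\cG^F$ and $\mu\in K\cap E^\tau$ let $m_x(\mu)$ be the number of
cosets $uR_\mu\in U^F/R_\mu$ such that $x\in u\cdot\cG_\mu$. Put
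\[
\chi(x)=\sum_\sigma(-1)^{\dim\sigma}m_x(\sigma).
\]
Since $\sum_xm_x(\mu)=q^{\ell(\mu)+d(\mu)}$, it suffices to prove that
$\chi$ is the characteristic function of $\cN_j^F$. By \eqref{inside},
$\chi$ vanishes outside this set. So let $x\in\cN_j^F$.

By \eqref{cells}, the sum of $m_x$ over an orbit $W^\tau\mu$ is the number
of cosets $gP(\mu)^F\in G^F/P(\mu)^F$ with $x\in g\cdot\cG_\mu$. This number
depends only on the $G^F$-orbit of $x$. A cell lies in a closed Weyl
chamber, so it meets $W^\tau\mu$ at most once. The same number is therefore
the sum of $m_x$ over the $W^\tau$-orbit of the cell containing $\mu$. It
follows that $\chi$ is $G^F$-invariant. By \eqref{lang} we may thus assume
that $x\in X_\lambda^F$ for a dominant $\lambda\in K\cap E^\tau$.

For each non-empty subset $J\subset U^F$ define
\[
C_J=\{\mu\in K\cap E^\tau\mid u^{-1}\cdot x\in\cG_\mu\text{ and }
u^{-1}v\in P(\mu)\text{ for all }u,v\in J\}.
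\]
Thus $\mu\in C_J$ if and only if $J$ is contained in one of the cosets
counted by $m_x(\mu)$. The sum of $(-1)^{|J|-1}$ over the non-empty subsets
$J$ of a non-empty finite set is $1$. Applying this to each coset gives
\[
m_x(\mu)=\sum_{J\,:\ \mu\in C_J}(-1)^{|J|-1}.
\]

As $U\subset P(\lambda)$, every $C_J$ contains $\lambda$. Write each of the
elements $u^{-1}\cdot x\in\cG_{\Sigma^+}$ and $u^{-1}v\in U$ as a product
indexed by $\Sigma^+$, in some fixed order. By Subsection~\ref{roots}, the
conditions defining $C_J$ say that $\langle\alpha,\mu\rangle\ge2$ whenever
$\alpha$ indexes a non-trivial factor of some $u^{-1}\cdot x$, and that
$\langle\alpha,\mu\rangle\ge0$ whenever $\alpha$ indexes a non-trivial
factor of some $u^{-1}v$. So $C_J$ is a non-empty closed convex union of
cells, and \eqref{euler} yields
\[
\chi(x)=\sum_J(-1)^{|J|-1}\sum_{\sigma\subset C_J}(-1)^{\dim\sigma}
=\sum_J(-1)^{|J|-1}=1.\qedhere
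\]
\end{proof}

\begin{rmk}
For $G=\SL_2$ and $j=2$, the coordinate $\langle\alpha,\cdot\rangle$
identifies $K$ with $[-2,2]$. The cells $\{-2\}$, $(-2,0)$, $\{0\}$,
$(0,2)$, $\{2\}$ contribute $q^2-q+1-1+q=q^2$, as they should.
\end{rmk}

\subsection{}\label{last}
The next statement contains $\gP_5$, and so completes the proof of
Theorem~\ref{results}.

\begin{corollary}
Let $\wtri\in D_G$ be $F$-stable, let $\btri$ be its orbit, and let
$\lambda\in D^+$ be such that $\wtri_\lambda\in\btri$. There are
$\varphi,\psi\in\Z[t]$, depending only on $\Sigma$, $\tau$ and $\lambda$,
such that $|(H^\btri)^F|=\varphi(q)$ and $|(X^\wtri)^F|=\psi(q)$.
\end{corollary}

\begin{proof}
If $\lambda=\lambda_j$, then $|(H^\btri)^F|=|\cN_j^F|-|\cN_{j-1}^F|$, where
$\cN_0=\emptyset$. So Proposition~\ref{formula} provides $\varphi$. By
Subsection~\ref{frob}, $\wtri$ is $G^F$-conjugate to $\wtri_\lambda$, and
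\eqref{lang} gives
\[
|(X^\wtri)^F|=\varphi(q)/f_\lambda(q).
\]
As $f_\lambda$ is monic, we can write $\varphi=\psi f_\lambda+\rho$ with
$\psi,\rho\in\Z[t]$ and $\deg\rho<\deg f_\lambda$. If $n\equiv1$ modulo the
order of $\tau$, then replacing $F$ by $F^n$ replaces $q$ by $q^n$ and
leaves $\tau$ unchanged. For all such $n$ the number
$\rho(q^n)/f_\lambda(q^n)$ is therefore an integer, and it tends to $0$ as
$n\to\infty$. Hence $\rho=0$ and $|(X^\wtri)^F|=\psi(q)$.
\end{proof}

\begin{thebibliography}{BKV}

\bibitem[BKV]{BKV} R.~Bezrukavnikov, D.~Kazhdan and Y.~Varshavsky, \emph{On
the depth $r$ Bernstein projector}, Selecta Math. \textbf{22} (2016),
2271--2311.

\bibitem[Car]{Car} R.~W. Carter, \emph{Finite groups of Lie type: conjugacy
classes and complex characters}, Wiley, 1985.

\bibitem[CP]{CP} M.~C. Clarke and A.~Premet, \emph{The Hesselink
stratification of nullcones and base change}, Invent. Math. \textbf{191}
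(2013), 631--669; arXiv:1108.5889.

\bibitem[CLT]{CLT} C.~W. Curtis, G.~I. Lehrer and J.~Tits, \emph{Spherical
buildings and the character of the Steinberg representation}, Invent. Math.
\textbf{58} (1980), 201--210.

\bibitem[DG]{SGA} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en
groupes (SGA 3), III}, Lecture Notes in Math. 153, Springer, 1970.

\bibitem[DM]{DM} F.~Digne and J.~Michel, \emph{Representations of finite
groups of Lie type}, Cambridge Univ. Press, 1991.

\bibitem[He1]{Hes1} W.~H. Hesselink, \emph{Uniform instability in reductive
groups}, J. Reine Angew. Math. \textbf{303/304} (1978), 74--96.

\bibitem[He2]{Hes2} W.~H. Hesselink, \emph{Desingularizations of varieties
of nullforms}, Invent. Math. \textbf{55} (1979), 141--163.

\bibitem[Hum]{Hum} J.~E. Humphreys, \emph{Linear algebraic groups},
Springer, 1975.

\bibitem[Jan]{Jan} J.~C. Jantzen, \emph{Representations of algebraic
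groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kem]{Kem} G.~R. Kempf, \emph{Instability in invariant theory}, Ann.
of Math. \textbf{108} (1978), 299--316.

\bibitem[Kos]{Kos} B.~Kostant, \emph{The principal three-dimensional
subgroup and the Betti numbers of a complex simple Lie group}, Amer. J.
Math. \textbf{81} (1959), 973--1032.

\bibitem[Lem]{Lem} B.~Lemaire, \emph{Stratification de Hesselink rationnelle
et contribution unipotente \`a la formule des traces en caract\'eristique
$p>0$}, arXiv:2212.03792.

\bibitem[Lu1]{Lus1} G.~Lusztig, \emph{Unipotent elements in small
characteristic}, Transform. Groups \textbf{10} (2005), 449--487.

\bibitem[Lu2]{Lus2} G.~Lusztig, \emph{Unipotent elements in small
characteristic}, II, Transform. Groups \textbf{13} (2008), 773--797; III,
J.~Algebra \textbf{329} (2011), 163--189; IV, Transform. Groups \textbf{15}
(2010), 921--936.

\bibitem[Orl]{Orl} S.~Orlik, \emph{The cohomology of period domains for
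reductive groups over finite fields}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{34} (2001), 63--77.

\bibitem[Pre]{Pre} A.~Premet, \emph{Nilpotent orbits in good characteristic
and the Kempf--Rousseau theory}, J.~Algebra \textbf{260} (2003), 338--366.

\bibitem[PT]{PT} A.~Premet and A.~R. Thomas, \emph{Hesselink strata and
closure orders in exceptional groups and Lie algebras}, arXiv:2612.30192.

\bibitem[Ses]{Ses} C.~S. Seshadri, \emph{Geometric reductivity over
arbitrary base}, Adv. Math. \textbf{26} (1977), 225--274.

\bibitem[Spa]{Spa} N.~Spaltenstein, \emph{Classes unipotentes et
sous-groupes de Borel}, Lecture Notes in Math. 946, Springer, 1982.

\bibitem[Xue]{Xue} T.~Xue, \emph{Nilpotent pieces in the dual of odd
orthogonal Lie algebras}, arXiv:1102.4036.

\end{thebibliography}

\end{document}
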